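\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Te}{\mathcal{T}(S)}
\newcommand{\Tb}{\overline{\mathcal{T}(S)}}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\tw}{\mathrm{tw}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Universality of the Weil-Petersson geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an oriented surface of finite type. We show that every free Borel flow embeds, without change of time, into the Weil-Petersson geodesic flow on the moduli space of $S$. The invariant measures isomorphic to any given aperiodic probability preserving flow are dense among all invariant probability measures. Every invariant probability measure is also approximated by infinitely many closed orbits whose periods are close to any prescribed large number.
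\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type and of complexity at least two, and equip its \emph{Teichm\"uller space} $\Te$ with the \emph{Weil-Petersson metric}. This metric is negatively curved and incomplete. We write $d$ for its distance function and $\Tb$ for the completion, which is a ${\rm CAT}(0)$-space. The \emph{extended mapping class group} $\Mod$ acts on both spaces by isometries.

For a subgroup $G<\Mod$, the \emph{Weil-Petersson geodesic flow} $\Phi^t$ is a partially defined flow on $N_G=T^1\Te/G$. Let $\mathcal{P}(G)$ be the space of its invariant Borel probability measures, with the weak$^*$-topology defined by the compactly supported continuous functions. Such measures are understood to be concentrated on orbits which are defined for all times. A measure in $\mathcal{P}(G)$ is \emph{periodic} if it is supported on a single closed orbit.

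Hamenst\"adt \cite{H09} proved that for $G=\Mod$, every ergodic measure is a limit of periodic measures. Her Theorem 2 is formulated for all invariant measures; the reduction to the ergodic case given there produces convex combinations of periodic measures. We begin by adding a gluing argument of the kind used by Sigmund \cite{Si72} and by Coud\`ene and Schapira \cite{CS14}, and by passing to subgroups.

\begin{theo}\label{thm1}
If $G<\Mod$ contains a pseudo-Anosov element and is not virtually cyclic, then the periodic measures are dense in $\mathcal{P}(G)$.
\end{theo}

Our main result says that one can prescribe the dynamics of the approximating measures. The period of the closed orbit can be chosen almost at will, and the closed orbit can be replaced by an arbitrary flow without periodic points.

Call $G$ \emph{metrically proper} if for $x\in\Te$ and $R>0$ there are only finitely many $h\in G$ with $d(x,hx)\leq R$. A group which contains a nontrivial multi-twist, such as $\Mod$ itself, is not metrically proper. A \emph{Borel flow} is a Borel action $\psi^t$ of $\mathbb{R}$ on a standard Borel space $X$. It is \emph{free} if $\psi^tx\neq x$ for all $x$ and all $t\neq0$.

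\begin{theo}\label{thm2}
Let $G<\Mod$ be a subgroup which contains a pseudo-Anosov element and is not metrically proper. Let $U\subset\mathcal{P}(G)$ be open and non-empty.
\begin{enumerate}
\item For every $\epsilon>0$ and every sufficiently large $L$, infinitely many closed orbits with minimal period in $(L-\epsilon,L+\epsilon)$ support a measure in $U$.
\item For every free Borel flow $(X,\psi^t)$ there is a Borel injection $\Theta:X\to N_G$ with
\[\Theta(\psi^tx)=\Phi^t\Theta(x)\quad\text{for all }x\in X,\ t\in\mathbb{R},\]
such that $\Theta_*\mu\in U$ for every $\psi^t$-invariant probability measure $\mu$.
\end{enumerate}
\end{theo}

The theorem applies to every infinite normal subgroup of $\Mod$. Its first part fails for every metrically proper group containing a pseudo-Anosov element. In the second part there is no entropy restriction, no time change and no exceptional set. It has the following consequences.

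\begin{coro}\label{cor3}
Let $G$ be as in Theorem \ref{thm2}. For every aperiodic measure preserving flow on a standard probability space, ergodic or not, the measures in $\mathcal{P}(G)$ which are isomorphic to it are dense in $\mathcal{P}(G)$. In particular, for each $h\in(0,\infty]$ the Bernoulli measures of entropy exactly $h$ are dense.
\end{coro}

\begin{coro}\label{cor4}
Let $\Omega_G\subset N_G$ be the union of the non-closed orbits which are defined for all times. Up to time preserving Borel isomorphism, the flow $(\Omega_G,\Phi^t)$ is the same for all surfaces $S$ and all groups $G$ as in Theorem \ref{thm2}.
\end{coro}

Brock, Masur and Minsky showed that the flow on moduli space is transitive with dense closed orbits \cite{BMM10}, and that it has compact invariant sets of arbitrarily large finite entropy \cite{BMM11}. We borrow from the latter work the idea that Dehn twisting produces many orbit segments of bounded length. Horseshoes in moduli spaces of complex dimension one were found in \cite{PWW10}. Burns, Masur and Wilkinson \cite{BMW12} proved that the Liouville measure is Bernoulli of finite entropy. Hamenst\"adt \cite{H15} embedded the Teichm\"uller flow into the Weil-Petersson flow after a time change and the removal of a null set.

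Universality theorems in the tradition of Krieger are known for time-one maps of hyperbolic suspension flows \cite{QS12}, for Markov shifts \cite{Ho13} and for systems with specification \cite{Bu20,CM21}. They concern discrete time and discard null sets. The discrete model for the second part of Theorem \ref{thm2} is Weiss' theorem on countable generators \cite{We89}. For flows one also has to match the time parameters along every orbit. We do this by corrections on infinitely many scales, a general strategy which also appears in \cite{QS12} and in Slutsky's work on cross sections \cite{Sl19}. The corrections are supplied by a geometric fact which we derive from Wolpert's description of limits of geodesics: a bounded sequence of distances $d(x,h_ny)$, with $h_n\in\Mod$ distinct, can converge only from below.

The paper is arranged as follows. Section 2 contains a shadowing lemma, and Theorem \ref{thm1} is proved in Section 3. In Section 4 we study bounded sequences of distances. In Section 5 we find a full shift on infinitely many symbols in the flow and obtain the first part of Theorem \ref{thm2}. The second part and the corollaries are proved in Section 6.

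\section{Convexity and shadowing in Weil-Petersson space}

This section contains the consequences of negative curvature which we need. We use basic ${\rm CAT}(0)$-geometry \cite{BH99} and the following standard facts (see \cite{DW03,W03}). The set $\Te$ is open and convex in $\Tb$. The group $\Mod$ acts properly discontinuously on $\Te$, and it acts cocompactly on each \emph{thick part} $\{\sys\geq c\}$, where $\sys$ denotes the systole and $c>0$. Geodesics are parametrized by arc length, and $[x,y]$ is the geodesic from $x$ to $y$.

\begin{lemma}\label{convex}
For every compact set $K\subset\Te$ there are $r\in(0,1/4)$ and $\kappa>0$ with the following property. Every geodesic $\gamma$ with $\gamma(0)\in\Mod K$ extends in $\Te$ to $[-r,r]$, and if $C\subset\Tb$ is non-empty, closed and convex, then $f(t)=d(\gamma(t),C)$ satisfies
\[\max\{f(-r),f(r)\}\geq f(0)+\kappa\min\{f(0),r\}.\]
\end{lemma}
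\begin{proof}
Choose $r$ so that the closed $3r$-neighborhood of $K$ is a compact subset of $\Te$. On this set the curvature is at most $-b^2$ for some $b>0$. If $f(0)>r$ then we replace $C$ by its closed $(f(0)-r)$-neighborhood. Thus we may assume that $0<f(0)\leq r$.

Let $p_\pm$ be the projections of $\gamma(\pm r)$ to $C$. The quadrangle with vertices $\gamma(-r)$, $\gamma(r)$, $p_+$, $p_-$ lies in the closed $3r$-ball about $\gamma(0)$, which is a ${\rm CAT}(-b^2)$-space. We claim that
\[\sinh bf(-r)+\sinh bf(r)\geq2\cosh(br)\sinh bf(0).\]
By Reshetnyak's majorization theorem \cite{R68} it suffices to check this for the distance to a segment in the plane of curvature $-b^2$. There $\sinh bf$ is the supremum of zero and of the functions $\sinh bf_H$, where $f_H$ is the signed distance to a half-plane $H$ containing the segment. Along a geodesic each of these functions solves $u''=b^2u$, and the claim follows.

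We obtain $\max f(\pm r)\geq b^{-1}{\rm arsinh}(\cosh(br)\sinh bf(0))$. As a function of $f(0)\in(0,r]$, the quotient of the right hand side by $f(0)$ is continuous and bigger than one, and it tends to $\cosh(br)$ at zero. Hence it is at least $1+\kappa$ for some $\kappa>0$.
\end{proof}

Given $K$, call an interval $[s-r,s+r]$ with $\gamma(s)\in\Mod K$ a \emph{visit} of $\gamma$.

\begin{lemma}\label{decay}
For $K$ as above and $R>0$ there is $\lambda\in(0,1)$ with the following property. Let $\gamma:[a,b]\to\Te$ be a geodesic whose distance $f$ to a closed convex set is everywhere at most $R$. If $f$ is non-decreasing on $[t,b]$ and $[t,b]$ contains $m$ disjoint visits, then $f(t)\leq R\lambda^m$. The same bound holds without monotonicity if both $[a,t]$ and $[t,b]$ contain $m$ disjoint visits.
\end{lemma}
\begin{proof}
If $f$ is non-decreasing on a visit, then Lemma \ref{convex} gives
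\[f(s+r)\geq(1+\kappa\min\{1,r/R\})f(s-r).\]
This proves the first statement. The second follows since the convex function $f$ is non-decreasing on $[t,b]$ or non-increasing on $[a,t]$.
\end{proof}

\begin{definition}
A \emph{$(K,\theta)$-chain} is a finite or biinfinite sequence of points $x_j\in\Mod K$ such that $d(x_j,x_{j+1})\geq1$ and such that the angle at $x_j$ between $[x_j,x_{j-1}]$ and $[x_j,x_{j+1}]$ is at least $\pi-\theta$. A geodesic \emph{$\epsilon$-shadows} the chain if it passes within distance $\epsilon$ of each $x_j$ and if the projections of the $x_j$ occur on it in the order of their indices.
\end{definition}

\begin{lemma}\label{shadow}
For every compact $K\subset\Te$ and every $\epsilon\in(0,1/10)$ there is $\theta>0$ such that the following holds. A finite $(K,\theta)$-chain is $\epsilon$-shadowed by the geodesic joining its endpoints. A biinfinite $(K,\theta)$-chain is $\epsilon$-shadowed by a geodesic line in $\Te$, which is unique up to translation of the parameter.
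\end{lemma}
\begin{proof}
Choose $\theta\leq\pi/3$ so that two geodesics which issue from a point of $\Mod K$ at an angle at most $\theta$ have distance less than $\kappa\min\{\epsilon,r\}$ at time $r$.

Let $x_0,\dots,x_n$ be a chain and let $C=[x_0,x_n]$. Choose $j$ with $d(x_j,C)$ maximal. We may assume that $0<j<n$. Extend $[x_{j-1},x_j]$ to a geodesic $\gamma$ with $\gamma(0)=x_j$ and put $f=d(\gamma,C)$. By convexity, the distance to $C$ is at most $f(0)$ on both segments of the chain which meet at $x_j$. Hence $f(-r)\leq f(0)$ and $f(r)<f(0)+\kappa\min\{\epsilon,r\}$. Lemma \ref{convex} shows that $f(0)<\epsilon$.

To check the order, let $a\geq b\geq1$ be the lengths of the two segments at any interior point $x_j$. By comparison, $d(x_{j-1},x_{j+1})\geq a+b\cos\theta\geq a+1/2$. If the projection of $x_j$ did not lie between those of $x_{j-1}$ and $x_{j+1}$, this distance would be at most $a-b+6\epsilon<a$.

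For a biinfinite chain, apply this to the geodesics $[x_{-n},x_n]$. We have in fact shown that the projections of $x_j$ lie in the compact ball of radius $\min\{\epsilon,r\}$ about $x_j$. A diagonal subsequence therefore converges to a line which passes within distance $\epsilon$ of every $x_j$, and the order is checked as before. Along one such line, the distance to another is bounded and convex, hence constant. By Lemma \ref{convex} it vanishes.
\end{proof}

For a compactly supported continuous function $F$ on $N_G$ and a geodesic segment $\zeta$ in $\Te$, let $\langle F,\zeta\rangle$ be the mean value of $F$ along the projection of the unit tangent line of $\zeta$.

\begin{lemma}\label{means}
For every such $F$ and every $\chi>0$ there is $\epsilon>0$ such that $|\langle F,\zeta\rangle-\langle F,\zeta'\rangle|\leq\chi$ whenever $\zeta,\zeta'$ have length at least $1/2$ and their corresponding endpoints have distance at most $\epsilon$.
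\end{lemma}
\begin{proof}
Reparametrize both segments affinely on $[0,1]$. They are pointwise $\epsilon$-close, and their lengths differ by at most $2\epsilon$. Consider a parameter at which one of the two unit tangent vectors projects into the support of $F$. After applying an element of $G$, both footpoints lie in a fixed compact subset of $\Te$. The segments are close on a subinterval of definite length on at least one side of these points, so the two unit tangent vectors are uniformly close as $\epsilon\to0$. The lemma now follows from uniform continuity of $F$.
\end{proof}

\section{Non-elementary groups and periodic measures}

In this section we join periodic geodesics to each other and prove Theorem \ref{thm1}.

By an \emph{axis} we mean a geodesic $A:\mathbb{R}\to\Te$ such that $gA(t)=A(t+\tau)$ for some $g\in\Mod$ and $\tau>0$. Every pseudo-Anosov element has an axis \cite{DW03}, and the closed orbits in $N_G$ are the projections of the axes of elements of $G$. By proper discontinuity, the translates of $A(\mathbb{R})$ form a locally finite family in $\Te$, and the stabilizer of $A(\mathbb{R})$ is virtually cyclic.

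An axis stays in a thick part and is therefore contracting (Lemma 3.2 of \cite{H09}; see also Proposition 8.1 of \cite{BF09}). By Lemma 3.2 and Corollary 3.4 of \cite{BF09}, this gives a number $b=b(A)>0$ with the following property.
\begin{itemize}
\item[$(*)$] If the projections of $x,y$ to $A$ bound an arc containing $A[u,u+b]$, then $[x,y]$ passes within distance $b$ of $A[u,u+b]$.
\end{itemize}

\begin{lemma}\label{connect}
Let $A_1,A_2$ be axes, let $R>0$ and let $\epsilon\in(0,1)$. Every sufficiently large number $\ell_0$ has the following property. Let $h\in\Mod$ satisfy $d(A_1(0),hA_2(0))\leq R$ and $hA_2(\mathbb{R})\neq A_1(\mathbb{R})$, and let $s,t\geq\ell_0+1$. Then $\zeta=[A_1(-s),hA_2(t)]$ passes first within distance $\epsilon$ of $A_1(-\ell_0)$ and then within distance $\epsilon$ of $hA_2(\ell_0)$. At its endpoints it makes angles at most $\arcsin\epsilon$ with $A_1$ and $hA_2$.
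\end{lemma}
\begin{proof}
We claim that the translates of $A_2(\mathbb{R})$ different from $A_1(\mathbb{R})$ have projections to $A_1$ of uniformly bounded diameter. Otherwise, by $(*)$ and convexity, there are arbitrarily long arcs of $A_1$ which lie within distance $b$ of such translates. By Lemma \ref{decay}, on the central subarcs of length one the distance to the translate tends to zero. Move these subarcs into a fixed compact set by translations along $A_1$. By local finiteness, one of the translates then contains a nontrivial arc of $A_1$. It thus equals $A_1(\mathbb{R})$, a contradiction.

Hence $hA_2$ projects into $A_1[-R',R']$, where $R'$ does not depend on $h$. For $s\geq R'+b$, property $(*)$ provides a point $z\in\zeta$ whose distances to $A_1(0)$ and $hA_2(0)$ are at most $R''=R'+2b+R$. The convex function $u\mapsto d(A_1(u),\zeta)$ vanishes at $-s$. So it is non-decreasing and at most $R''$ on $[-s,0]$. By Lemma \ref{decay} it is at most $\epsilon$ at $-\ell_0$ if $\ell_0$ is large. The same argument applies to $hA_2$ with its orientation reversed. If $\ell_0>R''+1$, then the first of the two points found on $\zeta$ precedes $z$ and the second follows $z$. The angle bound follows by comparison.
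\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the ergodic decomposition, it suffices to show that the closure of the set of periodic measures contains the ergodic measures and is convex. Note that if a chain as in Lemma \ref{shadow} satisfies $gx_j=x_{j+k}$ for some $g\in G$ and $k\geq1$, then by uniqueness its shadowing line is an axis of $g$.

Let $\mu$ be ergodic. As in \cite{H09}, we close up a recurrent orbit which is generic for $\mu$. Let $\gamma$ be a lift of such an orbit, and choose $t_i\to\infty$ and $g_i\in G$ with $g_i^{-1}\gamma'(t_i)\to\gamma'(0)$. The endpoints of $\zeta_i=[\gamma(0),g_i\gamma(0)]$ are at distance $o(1)$ from those of $\gamma[0,t_i]$. Thus both the initial tangent of $\zeta_i$ and the image under $g_i^{-1}$ of its terminal tangent converge to $\gamma'(0)$. It follows that $(g_i^j\gamma(0))_{j\in\mathbb{Z}}$ is a $(\{\gamma(0)\},\theta_i)$-chain with $\theta_i\to0$. By Lemmas \ref{shadow} and \ref{means}, the periodic measures defined by the shadowing lines converge to $\mu$.

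Now let $\nu_1,\nu_2$ be periodic and let $c\in(0,1)$. Let $A_i$ be an axis defining $\nu_i$, translated by $g_i\in G$ through the distance $\tau_i$. Since $G$ is not virtually cyclic, we can arrange by a conjugation that $A_1(\mathbb{R})\neq A_2(\mathbb{R})$. Let $k_1,k_2\to\infty$ with $k_1\tau_1/(k_1\tau_1+k_2\tau_2)\to c$ and put
\[\zeta_1=[A_1(-k_1\tau_1),A_2(k_2\tau_2)],\qquad\zeta_2=[A_2(-k_2\tau_2),A_1(k_1\tau_1)].\]
By Lemmas \ref{connect} and \ref{means}, both means $\langle F,\zeta_i\rangle$ converge to $\int F\,d(c\nu_1+(1-c)\nu_2)$ for every compactly supported continuous $F$. The segments $\zeta_1$ and $g_2^{2k_2}\zeta_2$ and their images under the powers of $g_2^{2k_2}g_1^{2k_1}$ fit together to a chain. Its angles tend to $\pi$ by Lemma \ref{connect}. The periodic measures defined by the shadowing lines therefore converge to $c\nu_1+(1-c)\nu_2$.
\end{proof}

\noindent{\bf Example:} A multi-twist fixes a point in $\Tb$, so its powers move any given point a bounded distance. Thus Theorem \ref{thm2} applies to every group containing a pseudo-Anosov element and a nontrivial multi-twist. An infinite normal subgroup $G$ of $\Mod$ contains a pseudo-Anosov element $g$ \cite{I92}. If $\tw_c$ is the Dehn twist about a curve $c$, then the elements $\tw_c^ng\,\tw_c^{-n}\in G$ are distinct, and they all move a fixed point of $\tw_c$ by the same amount. So the theorem applies to $G$ as well.

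\section{Geodesic segments of bounded length}

The goal of this section is the monotonicity property of distances announced in the introduction. We use three known results.

\begin{enumerate}
\item[(A)] (Proposition 23 of \cite{W03}, refined in \cite{M15}; we use the form in Theorem 2.4 of \cite{BLMR}.) Let $\zeta_n:[0,L]\to\Te$ be geodesics with the same initial point. After passing to a subsequence, there are a partition $0=t_0<\dots<t_{k+1}=L$, multi-curves $\Gamma_1,\dots,\Gamma_k$, multi-twists $T_{i,n}$ about $\Gamma_i$ and a path $\hat\zeta:[0,L]\to\Tb$ which maps each interval $(t_i,t_{i+1})$ into $\Te$, such that
\[\phi_{i,n}^{-1}\zeta_n(t)\to\hat\zeta(t)\quad\text{for }t\in[t_i,t_{i+1}].\]
Here $\phi_{0,n}=1$ and $\phi_{i,n}=T_{1,n}\cdots T_{i,n}$.
\item[(B)] (Corollary 4.10 of \cite{M15}.) For $L>0$ and $0<\epsilon<\epsilon_0$ there is $N$ with the following property. Suppose that the length $\ell_c$ of a curve $c$ is at least $\epsilon_0$ somewhere on a geodesic segment of length at most $L$, and that Bers markings at the two endpoints have distance bigger than $N$ in the annular complex of $c$. Then $\ell_c\leq\epsilon$ somewhere on the segment.
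\item[(C)] (Corollary 4.10 of \cite{W08}.) The distance from $x\in\Te$ to the stratum of surfaces with a node at $c$ is at most $\sqrt{2\pi\ell_c(x)}$.
\end{enumerate}
The stratum in (C) lies in $\Tb-\Te$ and is fixed pointwise by $\tw_c$.

\begin{proposition}\label{below}
Let $B\subset\Te$ be compact and let $h_n\in\Mod$ be distinct elements such that the functions $f_n(x,y)=d(x,h_ny)$ are uniformly bounded on $B\times B$. After passing to a subsequence, the $f_n$ converge uniformly on $B\times B$, and $f_n<f_{n+1}$ everywhere on $B\times B$ for every $n$.
\end{proposition}
\begin{proof}
By the Arzel\`a-Ascoli theorem we may assume that $f_n\to f$ uniformly. It suffices to show that $f_n<f$ on $B\times B$ for all large $n$. Indeed, then $f-f_n$ has a positive minimum, and an increasing subsequence can be chosen inductively.

If this fails, then along a subsequence there are points $(x_n,y_n)\to(x,y)$ with
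\begin{equation}\label{wrong}
f_n(x_n,y_n)\geq f(x_n,y_n).
\end{equation}
The lengths of the segments $[x,h_ny]$ converge to $L=f(x,y)$, which is positive by proper discontinuity. Their endpoints lie in a single orbit, so we can extend or shorten them by $o(1)$ to have length $L$ and apply (A). The points $\phi_{k,n}^{-1}h_ny$ converge in $\Tb$. The orbit of $y$ is uniformly discrete and its stabilizer is finite. Thus along a subsequence we have
\[h_n=\phi_{k,n}h\]
for a fixed $h$. We may also assume that for each $i$ and each component $c$ of $\Gamma_i$, the exponent of $\tw_c$ in $T_{i,n}$ is either constant or tends to infinity in absolute value. In the second case call $c$ \emph{active} for $i$. Since the $h_n$ are distinct, $k\geq1$ and there is at least one active curve.

Put $p_0=x$ and $p_k=hy$, and for $0<i<k$ choose $p_i\in\hat\zeta(t_i,t_{i+1})$. Let $\epsilon>0$ be such that the closed $2\epsilon$-balls $B_i$ about the points $p_i$ are compact subsets of $\Te$. Fix an index $n$ for which $x'=x_n$ and $y'=y_n$ lie within distance $\epsilon$ of $x$ and $y$. We compare $f_n(x',y')$ with $f_m(x',y')$ as $m\to\infty$.

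By (A) and convexity, for large $m$ the segment $[x',h_my']$ passes in order through points $\phi_{i,m}q_{i,m}$ with $q_{i,m}\in B_i$, where $q_{0,m}=x'$ and $q_{k,m}=hy'$. Hence
\[f_m(x',y')=\sum_{i=1}^kd(q_{i-1,m},T_{i,m}q_{i,m}).\]
Let $c$ be active for $i$. As $B_{i-1}$ and $B_i$ are compact, $\ell_c(q_{i-1,m})$ is bounded away from zero, and the annular distance at $c$ between Bers markings of $q_{i-1,m}$ and $T_{i,m}q_{i,m}$ tends to infinity. By (B) and (C), the segment $[q_{i-1,m},T_{i,m}q_{i,m}]$ passes within distance $o(1)$ of the stratum of $c$. By inserting detours of total length $o(1)$, we turn it into a path with a marked point in the stratum of each curve which is active for $i$.

The element $T_{i,n}T_{i,m}^{-1}$ is a product of powers $\tw_c^{e_c}$ of twists about these curves. For one curve $c$ after the other, apply $\tw_c^{e_c}$ to the part of the path which follows the marked point for $c$. The path remains continuous and keeps its length. The other marked points remain in their strata since the curves are disjoint. The result is a path from $q_{i-1,m}$ to $T_{i,n}q_{i,m}$.

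Translate this path by $\phi_{i-1,n}$ and concatenate over $i$. We obtain a path from $x'$ to $h_ny'$ of length at most $f_m(x',y')+o(1)$ which meets $\Tb-\Te$. On the other hand, $[x',h_ny']$ is a compact subset of $\Te$, so its distance to $\Tb-\Te$ is positive. By comparison with euclidean triangles there is $\delta>0$ such that
\[d(x',z)+d(z,h_ny')\geq f_n(x',y')+\delta\quad\text{for all }z\in\Tb-\Te.\]
Letting $m\to\infty$ gives $f(x',y')\geq f_n(x',y')+\delta$, contrary to (\ref{wrong}).
\end{proof}

\section{A full shift in the Weil-Petersson flow}

From now on $G$ and $U$ are as in Theorem \ref{thm2}. In this section we embed into $N_G$ a suspension of the shift $\sigma$ on $\Sigma=\mathbb{N}^{\mathbb{Z}}$, in such a way that all its invariant measures belong to $U$.

A virtually cyclic group containing a pseudo-Anosov element is metrically proper. Thus Theorem \ref{thm1} applies to $G$, and $U$ contains a periodic measure $\nu$. Choose a finite set $\mathcal{F}$ of compactly supported continuous functions and a number $\chi>0$ such that $U$ contains every $\mu\in\mathcal{P}(G)$ with $|\int F\,d\mu-\int F\,d\nu|\leq\chi$ for all $F\in\mathcal{F}$.

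Let $A$ be an axis defining $\nu$, translated by $g\in G$ through the distance $\tau$, and put $o=A(0)$. There are $R>0$ and distinct elements $h_n\in G$ with $d(o,h_no)\leq R$. Only finitely many of them preserve $A(\mathbb{R})$, and we discard these. We now make the following choices, in this order.
\begin{itemize}
\item $K\subset\Te$ is a compact neighborhood of $A[0,\tau]$.
\item $\epsilon\in(0,1/10)$ is so small that $K$ contains the closed $2\epsilon$-neighborhood of $A[0,\tau]$, and that Lemma \ref{means} holds for all $F\in\mathcal{F}$ with distance $2\epsilon$ and error $\chi/2$. The closed $\epsilon$-ball about $o$ is denoted by $B$.
\item $\theta$ is given by Lemma \ref{shadow} for $K$ and $\epsilon$.
\item $\ell_0$ is a multiple of $\tau$ which satisfies Lemma \ref{connect} for $A_1=A_2=A$, for $R$ and for the distance $\min\{\epsilon,\sin(\theta/2)\}$. We put $W=2\ell_0+R+1$.
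\item $N$ is an integer so large that $\ell=N\tau-\ell_0$ satisfies $\ell-1>W$ and $W\Vert F\Vert_\infty/(\ell-1)\leq\chi/2$ for all $F\in\mathcal{F}$.
\end{itemize}
Define
\[a_n=g^Nh_ng^N\in G.\]
By Lemma \ref{connect}, the initial and terminal tangents of $[o,a_no]$ make angles at most $\theta/2$ with $A'(0)$ and $a_nA'(0)$. By the same lemma and convexity, for $y,y'\in B$ the segment $[y,a_ny']$ consists of three pieces. The endpoints of the two outer pieces are $2\epsilon$-close to those of $A[0,\ell]$ and $a_nA[-\ell,0]$. These pieces lie in $GK$ and are longer than $\ell-1>W$. The middle piece has length at most $W$. Since $\ell$ is a multiple of $\tau$, it follows that
\begin{equation}\label{meanbound}
\Big|\langle F,[y,a_ny']\rangle-\int F\,d\nu\Big|\leq\chi\qquad(F\in\mathcal{F}).
\end{equation}

Let $I_n$ be the set of the minima of the systole on the segments $[y,a_ny']$, where $y,y'\in B$. This is a compact subset of $(0,\infty)$, and $\max I_n\to0$. Namely, by cocompactness, a path of bounded Weil-Petersson length in a fixed thick part has bounded Teichm\"uller length. So only finitely many of the sets $a_nB$ can be reached from $B$ by such paths. After passing to a subsequence, the sets $I_n$ are pairwise disjoint and lie below $c_0=\min_K\sys$.

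We pass to a further subsequence by Proposition \ref{below}, so that the functions $f_n(y,y')=d(y,a_ny')$ increase strictly and converge uniformly on $B\times B$ to a function $f$. With $\delta_m=\min(f_{m+1}-f_m)$ and $\eta_m=\max(f-f_m)$ we then have
\begin{equation}\label{steps}
0<\delta_m\leq f_n-f_m\leq\eta_m\quad\text{for all }n>m,
\end{equation}
and $\eta_m$ decreases to zero.

For a finite word $w=w_1\cdots w_k$ in the alphabet $\mathbb{N}$ put $a_w=a_{w_1}\cdots a_{w_k}$ and $|w|=k$. For $\omega\in\Sigma$ write $\omega[i,j)=\omega_i\cdots\omega_{j-1}$. The points
\[x_j(\omega)=a_{\omega[0,j)}o\quad(j\geq0),\qquad x_j(\omega)=a_{\omega[j,0)}^{-1}o\quad(j<0)\]
form a $(K,\theta)$-chain. Let $\gamma_\omega$ be the line which $\epsilon$-shadows it. Let $\gamma_\omega(s_j(\omega))$ be the projection of $x_j(\omega)$, and normalize the parameter by $s_0(\omega)=0$. Each segment $\gamma_\omega[s_j,s_{j+1}]$ is a $G$-translate of a segment $[y,a_{\omega_j}y']$ with $y,y'\in B$. In particular its length is at least $4/5$ and is uniformly bounded. Let $\Psi(\omega)\in N_G$ be the projection of $\gamma_\omega'(0)$.

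\begin{lemma}\label{coding}
The map $\Psi:\Sigma\to N_G$ is continuous. We have $\Phi^t\Psi(\omega)=\Psi(\omega')$ if and only if $\omega'=\sigma^j\omega$ and $t=s_j(\omega)$ for some $j\in\mathbb{Z}$. Every invariant probability measure concentrated on $\bigcup_t\Phi^t\Psi(\Sigma)$ belongs to $U$.
\end{lemma}
\begin{proof}
If $\omega^k\to\omega$, then for each $j$ we have $x_j(\omega^k)=x_j(\omega)$ for large $k$. By compactness of $B$, the lines $\gamma_{\omega^k}$ subconverge, and each limit shadows the chain of $\omega$. So continuity follows from the uniqueness in Lemma \ref{shadow}. Uniqueness also gives $\Phi^{s_j(\omega)}\Psi(\omega)=\Psi(\sigma^j\omega)$.

For the converse, let $Z_j(\omega)$ be the set of all $u\in[s_j,s_{j+1}]$ with $\sys\,\gamma_\omega(u)<c_0$. These sets are non-empty, their diameters are at most $W$, and their mutual distances are bigger than $W$. Hence they are determined, up to a shift of the index, by the function $\sys\circ\gamma_\omega$. The minimum of this function on $Z_j(\omega)$ lies in $I_{\omega_j}$ and so determines $\omega_j$.

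If $\Phi^t\Psi(\omega)=\Psi(\omega')$, then $\sys\,\gamma_\omega(t+u)=\sys\,\gamma_{\omega'}(u)$ for all $u$. Thus there is some $j$ with $Z_i(\omega')+t=Z_{i+j}(\omega)$ for all $i$, and $\omega'=\sigma^j\omega$. The translations by $t$ and by $s_j(\omega)$ both map the bounded set $Z_0(\omega')$ onto $Z_j(\omega)$, so $t=s_j(\omega)$.

The last statement follows from (\ref{meanbound}) and the Birkhoff ergodic theorem.
\end{proof}

We measure time with the function $D(w)=d(o,a_wo)$ on finite words. By construction,
\begin{equation}\label{time}
|D(\omega[i,j))-(s_j(\omega)-s_i(\omega))|\leq2\epsilon.
\end{equation}

\begin{lemma}\label{words}
There are $C>0$ and $\lambda\in(0,1)$ such that for all (possibly empty) words $u,v,w$ and all letters $m<n$ the following holds.
\begin{enumerate}
\item $\delta_m\leq D(unw)-D(umw)\leq\eta_m$.
\item $|D(uvw)-D(uv)-D(vw)+D(v)|\leq C\lambda^{|v|}$.
\end{enumerate}
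\end{lemma}
\begin{proof}
Lemma \ref{shadow} and the triangle inequality show that
\[D(w_1\cdots w_k)=\min\Big\{\sum_{i=1}^kf_{w_i}(y_{i-1},y_i)\ \Big|\ y_i\in B,\ y_0=y_k=o\Big\}.\]
So the first part follows from (\ref{steps}).

For the second part let $x_0,\dots,x_k$ be the chain of the word $uvw$, and let $x_i,\dots,x_j$ be the part belonging to $v$. Each of the four geodesics $[x_0,x_k]$, $[x_0,x_j]$, $[x_i,x_k]$, $[x_i,x_j]$ passes within distance $\epsilon$ of $x_i$ and $x_j$, and hence of every point of $[x_i,x_j]$. The projections of $x_i,\dots,x_j$ to $[x_i,x_j]$ lie in $GK$ and are at least $4/5$ apart. Let $z$ be the projection of $x_{\lfloor(i+j)/2\rfloor}$. There are at least $|v|/2-2$ disjoint visits on each side of $z$. By Lemma \ref{decay}, the distance from $z$ to each of the four geodesics is at most $\epsilon\lambda_0^{|v|/2-2}$ for a fixed $\lambda_0<1$. Up to twice this error, the length of each of them is the sum of the distances from $z$ to its endpoints. These sums cancel in the alternating expression.
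\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm2}]
Denote the tolerance for the period by $\epsilon_1$. For a non-empty word $w$ let $w^\infty\in\Sigma$ be its periodic extension and put $\per(w)=s_{|w|}(w^\infty)$. By (\ref{time}) we have $\per(w)=\lim_pD(w^p)/p$. Thus by Lemma \ref{words}, replacing one letter $m$ of $w$ by a bigger letter raises $\per(w)$ by an amount in $[\delta_m,\eta_m]$.

Fix $m$ with $\eta_m<\epsilon_1$. Since $\per(m)<\per(m+1)$, for every large $L$ there is $k\geq2$ with
\[k\,\per(m)+\epsilon_1\leq L\leq k\,\per(m+1).\]
Let $n>m+1$. Start with the word which consists of the letter $n$ followed by $k-1$ letters $m$, and replace the letters $m$ one at a time by $m+1$. The value of $\per$ is at most $L$ at the beginning and at least $L$ at the end, and it increases in steps smaller than $\epsilon_1$. So one of these words $w$ satisfies $|\per(w)-L|<\epsilon_1$.

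The letter $n$ occurs exactly once in $w$. By Lemma \ref{coding}, the orbit of $\Psi(w^\infty)$ therefore has minimal period $\per(w)$, its measure lies in $U$, and different values of $n$ give different orbits.
\end{proof}

\noindent{\bf Remark:} The failure of metric properness is necessary here. Take $U=\{\mu\mid\int F\,d\mu>0\}$, where $F\geq0$ has compact support and is positive on some closed orbit. Infinitely many closed orbits of bounded period which meet the support of $F$ yield infinitely many elements of $G$ which move a base point a bounded distance.

\section{Embeddings of Borel flows}

In this section we complete the proof of Theorem \ref{thm2}. We label a cross section of the given flow by letters. Odd letters record the point, and even letters are adjusted so that the geodesic $\gamma_\omega$ keeps time with the flow up to a bounded error.

First we replace the return time $s_1$ by a function which depends only on the past. Put $\rho^{(k)}(\omega)=D(\omega[-k,1))-D(\omega[-k,0))$. By Lemma \ref{words}, these functions converge as $k\to\infty$ to a continuous function $\rho$ on $\Sigma$ which depends only on the letters $\omega_j$ with $j\leq0$, and
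\begin{equation}\label{holder}
|\rho-\rho^{(k)}|\leq C\lambda^k.
\end{equation}
For a finite interval $I=[i,j)\subset\mathbb{Z}$ write $\rho_I(\omega)=\sum_{l\in I}\rho(\sigma^l\omega)$.

\begin{lemma}\label{roof}
There are numbers $C'>0$ and $\xi_m\to0$ with the following properties.
\begin{enumerate}
\item $|\rho_{[i,j)}(\omega)-(s_j(\omega)-s_i(\omega))|\leq C'$.
\item If $\omega'$ is obtained from $\omega$ by lowering to $m$ exactly $p$ letters which are bigger than $m$ and have positions in $I$, then $-p\eta_m\leq\rho_I(\omega')-\rho_I(\omega)\leq-p\delta_m$.
\item Suppose that wherever $\omega$ and $\omega'$ differ, both letters are at least $m$. Then $|\rho(\omega)-\rho(\omega')|\leq\xi_m$. If moreover $\omega$ and $\omega'$ agree on $I$, then $|\rho_I(\omega)-\rho_I(\omega')|\leq\xi_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $\rho^{(l-i)}(\sigma^l\omega)$ over $l\in[i,j)$ equals $D(\omega[i,j))$. So the first part follows from (\ref{time}) and (\ref{holder}). The second follows from Lemma \ref{words} and the identity
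\[\rho_{[i,j)}(\omega)=\lim_{k\to\infty}\big(D(\omega[-k,j))-D(\omega[-k,i))\big).\]

In the third part, a change of one letter moves the two terms of $\rho^{(k)}$ in the same direction, each by at most $\eta_m$. Hence
\[|\rho(\omega)-\rho(\omega')|\leq\eta_m':=\inf_k\big((k+1)\eta_m+2C\lambda^k\big),\]
and $\eta_m'\to0$. If the sequences agree on $I=[i,j)$, then by (\ref{holder}) we also have $|\rho(\sigma^l\omega)-\rho(\sigma^l\omega')|\leq2C\lambda^{l-i}$ for $l\in I$. So we can take $\xi_m=\eta_m'+\sum_{p\geq0}\min\{\eta_m',2C\lambda^p\}$, which tends to zero by dominated convergence.
\end{proof}

By the third part, there is a number $\rho_\infty$ such that $|\rho(\omega)-\rho_\infty|\leq\xi_m$ whenever all letters of $\omega$ are at least $m$. The first part, applied to constant sequences, gives $\rho_\infty\geq4/5$. For $k\geq1$ choose even letters $m_k$ and then numbers $\beta_k\in(0,1/6)$ such that
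\begin{equation}\label{constants}
\eta_{m_k}+\xi_{m_k}\leq2^{-k},\qquad3\cdot9^k\beta_k\leq\delta_{m_k},\qquad2\beta_{k+1}\leq\beta_k.
\end{equation}
Finally choose $m_*$ with $\xi_{m_*}\leq\beta_1/2$.

We use two facts from Borel dynamics. First, for a Borel automorphism without periodic points and for $M\geq1$ there is an \emph{$M$-marker set}, that is, a Borel set which meets each orbit in a biinfinite sequence with gaps in $[M,2M)$. Any maximal $M$-separated set will do, and a Borel one exists by \cite{KST99}. Second, every free Borel flow has a \emph{cross section}, that is, a Borel set which meets each orbit in a biinfinite sequence with gaps bounded below by a positive constant (\cite{Wa88}, see also \cite{Sl19}).

Let $(X,\psi^t)$ be a free Borel flow. By passing to a marker set we can make all gaps of a cross section as large as we like. We can then divide each gap into equal pieces whose length lies in a prescribed interval. This gives a cross section $Y$, with first return map $T$, whose return time $t_1$ satisfies
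\[\rho_\infty-\tfrac52\beta_1\leq t_1\leq\rho_\infty-\tfrac32\beta_1.\]
Let $t_j(y)$ be the time with $\psi^{t_j(y)}y=T^jy$. For a Borel \emph{labeling} $\alpha:Y\to\mathbb{N}$ put
\[\omega^\alpha(y)=(\alpha(T^jy))_{j\in\mathbb{Z}},\qquad e_\alpha(y)=\rho(\omega^\alpha(y))-t_1(y).\]
For a function $e$ on $Y$ write $S_ne=\sum_{0\leq j<n}e\circ T^j$.

\begin{proposition}\label{label}
There is a Borel labeling $\alpha$ such that $\omega^\alpha:Y\to\Sigma$ is injective and $|S_ne_\alpha|\leq8$ on $Y$ for all $n\geq1$.
\end{proposition}
\begin{proof}
{\sl Step 1: The initial labeling.}
Put $Y_0=Y$. Inductively let $P_k\subset Y_{k-1}$ be a $2$-marker set for the first return map of $Y_{k-1}$, and let $Y_k=Y_{k-1}-P_k$. Along the orbits of $T$, the gaps of $Y_k$ are at most $2^k$. The sets $P_k$ are therefore pairwise disjoint, and any $3^k$ consecutive points of an orbit include a point of $P_k$.

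Fix a Borel injection of $Y$ into $\{0,1\}^{\mathbb{N}}$. The \emph{record} of a point $y\in P_{2k}$ consists of the number $k$ and the first $k$ digits of each of the points $y,Ty,\dots,T^{9^k}y$. Enumerate the possible records by distinct odd numbers bigger than $m_*$, and for $y\in P_{2k}$ let $\alpha_1(y)$ be the number of its record. On $P_{2k-1}$ let $\alpha_1$ be an even constant bigger than $m_k$ and $m_*$. On the rest of $Y$ let it be an even constant bigger than $m_*$.

The odd letters of $\omega^{\alpha_1}(y)$ and their positions determine all digits of $y$. Below we only replace even letters by even letters, so injectivity will be preserved.

\smallskip
{\sl Step 2: The inductive statement.}
We construct labelings $\alpha_k$ such that $\alpha_{k+1}$ is obtained from $\alpha_k$ by lowering the labels on a Borel subset of $P_{2k-1}$ to $m_k$, and such that $e_{\alpha_k}=b_k+c_k$ for Borel functions with
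\begin{equation}\label{induct}
\beta_k\leq b_k\leq3\beta_k,\qquad|S_nc_k|\leq8\sum_{1\leq i<k}2^{-i}\quad\text{for all }n.
\end{equation}
For $k=1$ this holds with $c_1=0$, by the choice of $m_*$ and of the cross section.

Suppose that $\alpha_k$ has been constructed. Write $\delta,\eta,\xi$ for $\delta_{m_k},\eta_{m_k},\xi_{m_k}$ and put $q=b_k-2\beta_{k+1}$, so that $0\leq q\leq3\beta_k$. Our aim is to cancel $q$. Cut the orbits of $T$ into \emph{blocks} by an $M$-marker set with $M\geq1/\beta_{k+1}$.

\smallskip
{\sl Step 3: Correction on one block.}
Let $y$ be the first point of a block. Identify the block with an interval $J=[0,j)$ and put $\omega=\omega^{\alpha_k}(y)$. Call $l\in J$ a \emph{slot} if $T^ly\in P_{2k-1}$. We define a sequence $\omega^J$ by lowering the letters of $\omega$ at some slots to $m_k$. For $0\leq l\leq j$ let
\[E(l)=S_lq(y)+\rho_{[0,l)}(\omega^J)-\rho_{[0,l)}(\omega).\]
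This number depends only on the choices made at positions smaller than $l$. So we can go through the slots from left to right, and we lower the letter at the slot $l$ if and only if $E(l)>0$.

Let $0\leq l<l'\leq j$ and suppose that $p$ letters in $[l,l')$ have been lowered. Compare $\omega$ and $\omega^J$ with the sequence in which only these $p$ letters are lowered. The second and third parts of Lemma \ref{roof} give
\begin{equation}\label{increment}
-p\eta-\xi\leq E(l')-E(l)\leq3\beta_k(l'-l)-p\delta+\xi.
\end{equation}
If $E(l')>0$, let $l<l'$ be maximal with $E(l)\leq0$; it exists since $E(0)=0$. The letters at all slots strictly between $l$ and $l'$ have been lowered, so $p\geq9^{-k}(l'-l)-1$. By (\ref{constants}) and (\ref{increment}) we get $E(l')\leq\delta+\xi\leq\eta+\xi$. If $E(l')<0$, let $l<l'$ be maximal with $E(l)\geq0$. Then $p\leq1$ and hence $E(l')\geq-\eta-\xi$. Together we have
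\[|E(l)|\leq2^{-k}\qquad(0\leq l\leq j).\]

\smallskip
{\sl Step 4: Correction on all blocks.}
Make the choices of Step 3 separately for each block, always starting from $\alpha_k$, and let $\alpha_{k+1}$ be the result of carrying them all out. This is a Borel labeling. Put $u=q+e_{\alpha_{k+1}}-e_{\alpha_k}$. In the notation of Step 3, the sequences $\omega^{\alpha_{k+1}}(y)$ and $\omega^J$ agree on $J$, and wherever they differ both letters are at least $m_k$. By the third part of Lemma \ref{roof},
\[|S_lu(y)|\leq|E(l)|+\xi\leq2\cdot2^{-k}\qquad(0\leq l\leq j).\]
Let $\bar u$ be the function whose value on each block is the mean of $u$ on that block. Then $|\bar u|\leq1/M\leq\beta_{k+1}$. The sum of $u-\bar u$ over a block vanishes, and its sums over initial intervals of a block are at most $4\cdot2^{-k}$ in absolute value. Therefore $|S_n(u-\bar u)|\leq8\cdot2^{-k}$ on all of $Y$ for all $n$. Since $e_{\alpha_{k+1}}=2\beta_{k+1}+c_k+u$, the functions
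\[b_{k+1}=2\beta_{k+1}+\bar u,\qquad c_{k+1}=c_k+u-\bar u\]
satisfy (\ref{induct}) for $k+1$.

\smallskip
{\sl Step 5: The limit.}
Each label is changed at most once, so the $\alpha_k$ converge pointwise to a Borel labeling $\alpha$. As $\rho$ is continuous, $e_{\alpha_k}\to e_\alpha$ pointwise. By (\ref{induct}) we have $|S_ne_{\alpha_k}|\leq3n\beta_k+8$, and we let $k\to\infty$ with $n$ fixed.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm2}]
Write $\omega(y)=\omega^\alpha(y)$ for the labeling of Proposition \ref{label}. By that proposition and the first part of Lemma \ref{roof}, the Borel function
\[\Delta(y)=\sup_{j\in\mathbb{Z}}\big(s_j(\omega(y))-t_j(y)\big)\]
is finite. Since $s_j$ and $t_j$ are additive cocycles, it satisfies
\begin{equation}\label{cobound}
\Delta(T^jy)=\Delta(y)-s_j(\omega(y))+t_j(y).
\end{equation}
For $y\in Y$ and $t\in\mathbb{R}$ define
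\[\Theta(\psi^ty)=\Phi^{t+\Delta(y)}\Psi(\omega(y)).\]
By (\ref{cobound}) and Lemma \ref{coding}, the right hand side depends only on the point $\psi^ty$. So $\Theta$ is a Borel map on $X$ which intertwines $\psi^t$ and $\Phi^t$.

Suppose that $\Theta(\psi^ty)=\Theta(\psi^{t'}y')$. By Lemma \ref{coding} there is some $j$ with $\omega(y')=\sigma^j\omega(y)=\omega(T^jy)$ and $t+\Delta(y)-t'-\Delta(y')=s_j(\omega(y))$. The first equation gives $y'=T^jy$. The second then gives $t-t'=t_j(y)$ by (\ref{cobound}). Hence $\psi^ty=\psi^{t'}y'$, and $\Theta$ is injective. The image of an invariant probability measure belongs to $U$ by the last statement of Lemma \ref{coding}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor3} and \ref{cor4}]
A Borel injection between standard Borel spaces is an isomorphism onto a Borel set. An aperiodic measure preserving flow on a standard probability space is isomorphic to a free Borel flow with an invariant probability measure. Thus Corollary \ref{cor3} follows from Theorem \ref{thm2}.

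The vectors whose orbits are defined for all times form a $G_\delta$-set in $N_G$, and there are only countably many closed orbits. So $(\Omega_G,\Phi^t)$ is a free Borel flow. By Theorem \ref{thm2}, any two of these flows embed into each other. The Cantor-Schr\"oder-Bernstein construction, applied to the two embeddings, uses only invariant Borel sets and gives an equivariant Borel bijection.
\end{proof}

\end{document}
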